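# Quantisation commutes with reduction for Einstein gravity at large volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** We quantise the BFV charge of Lorentzian Einstein–Hilbert gravity directly in metric variables, in every dimension. The resulting operator is defined by point splitting, uses no background structure, and squares to zero. Its ordering is forced by Dirac's commutator rule. For nonzero cosmological constant we solve the quantum constraints to all orders in the large-volume expansion, exactly in ħ. In 3+1 dimensions the solutions correspond to functions of the conformal geometry. They separate generic conformal geometries, and near a generic metric there is no cohomology in positive ghost number. In 2+1 dimensions we identify the triad quantisation of Canepa and Schiavina with the Wheeler–DeWitt quantisation.

## 1. Introduction

### 1.1 The problem

Let $\Sigma$ be a closed connected $d$-manifold and $\mathcal M$ its space of Riemannian metrics. In units $16\pi G=1$, the constraints of gravity are

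$$H(N)=\int N\big(\mathcal G(\pi,\pi)-\sqrt g\,(R-2\Lambda)\big),\qquad D(X)=\int\pi^{\mu\nu}(L_Xg)_{\mu\nu},$$

where $\mathcal G(\pi,\pi)=\big(\pi^{\mu\nu}\pi_{\mu\nu}-\frac1{d-1}(\operatorname{tr}\pi)^2\big)/\sqrt g$. They satisfy the Dirac algebra

$$\{D(X),D(Y)\}=D([X,Y]),\quad \{D(X),H(N)\}=H(XN),\quad \{H(N),H(M)\}=D(N\nabla M-M\nabla N).\tag{1}$$

Introduce odd ghosts $c,\xi^\mu$ with momenta $b,\beta_\mu$. The BFV charge [2] is

$$S=H(c)+D(\xi)+\int\big(\xi^\mu\partial_\mu\xi^\nu\,\beta_\nu+\xi^\mu\partial_\mu c\;b+c\,\nabla^\mu c\;\beta_\mu\big).\tag{2}$$

BFV quantisation asks for an operator $\Omega$ quantising $S$ with $\Omega^2=0$. It then asks whether the cohomology of $\Omega$ quantises the reduced phase space.

### 1.2 Previous results

Canepa and Schiavina [1] treat $d=2$, $\Lambda=0$ by passing to $BF$ theory. They propose state spaces in the connection and triad polarisations. They do not compute these spaces, and they leave open the comparison with Wheeler–DeWitt quantisation. Their degree-zero states in the connection polarisation are smooth functions $\Psi(A)$ with $F_A\Psi=0$. Flat connections are nowhere dense, so that space is zero unless distributions are admitted.

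For $d=3$, the Wheeler–DeWitt operator [3] contains two functional derivatives at one point. Formal computations of its commutators are ambiguous [4]. Błaut and Kowalski-Glikman [5] obtain closure, and some solutions, on a special family of states. Anomaly-free constraint algebras have been constructed for Euclidean loop quantum gravity [6] and for the $U(1)^3$ model [7]. In background-independent Fock representations, the Hamiltonian constraint is obtained as a quadratic form [8].

Two earlier ideas are essential here.

* Shahverdiev, Tyutin and Voronov [9] defined local variational operators without $\delta(0)$ terms on functions of finitely many local functionals. Their commutators reproduce Poisson brackets. On that subspace, the commutator identity in Theorem A(1) is their result.
* Freidel [10] and Chakraborty, Chakravarty, Godet, Paul and Raju [11] argued that at large volume the Wheeler–DeWitt equation becomes a Weyl Ward identity. Araujo-Regado, Khan and Wall [12] proposed a flow from conformal partition functions to solutions. These are physical derivations, without a domain on which the constraints are shown to act and close.

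### 1.3 Results

Call a functional *normal* if each of its derivatives is a sum of smooth kernels times derivatives of delta functions on diagonals (Definition 1). Let $\mathcal N$ be the algebra of normal functionals. It contains all local functionals and all functionals with smooth derivative kernels.

Let $F$ be a local functional, polynomial in the momenta. Define $\hat F$ by putting the momenta on the right, applying them as $-i\hbar\,\delta/\delta\phi$ at *distinct* points, and letting the points merge. Throughout, $\hbar>0$ is a fixed number.

**Theorem A (the operator).** Consider any finite collection of even and odd fields on $\Sigma$, with $d\ge1$.

1. Each $\hat F$ maps $\mathcal N$ to itself, and $[\hat F,\hat G]=i\hbar\widehat{\{F,G\}}$.
2. Suppose the even fields range over a fibrewise convex set, as metrics do. Let $F\mapsto\tilde F$ be any linear assignment of operators on a space of smooth functionals containing $1$. Assume that it obeys the same commutator rule, and that it is the usual Schrödinger assignment (momenta on the right) in momentum degree at most one. Then $\tilde F=\hat F$ on all polynomials in local functionals.
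3. For gravity with $d\geq2$ and any $\Lambda$, the operator $\Omega=\hat S$ satisfies $\Omega^2=0$ and commutes with all diffeomorphisms. The operators $\hat H,\hat D$ represent (1), with the structure functions on the left.

Now write $\Lambda=d(d-1)/(2\ell^2)\ne0$, with $\ell$ real or imaginary. The two signs of $\ell$ give two branches. Rescale $c\to\ell c$ and $b\to b/\ell$ in (2). Let $Q$ be the Chevalley–Eilenberg differential of diffeomorphisms and Weyl rescalings:

$$Qg=L_\xi g+2cg,\qquad Q\xi=\xi^\mu\partial_\mu\xi,\qquad Qc=\xi^\mu\partial_\mu c.$$

Put $\psi^\epsilon(g,c,\xi)=\psi(\epsilon^2g,c,\xi)$, so that $\epsilon\to0$ probes large metrics.

**Theorem B (solution of the constraints).** Let $d\ge2$ and $\Lambda\neq0$. There are a diffeomorphism-invariant local functional $W(g)$ and a covariant local density $a(g)$, with $a=0$ for odd $d$, such that the following hold.

1. For $\psi\in\mathcal N$ we have $\Omega(e^{iW/\hbar}\psi^\epsilon)=e^{iW/\hbar}(\Omega_\epsilon\psi)^\epsilon$. Here $\Omega_\epsilon$ is polynomial in $\epsilon$, and $\Omega_0=-i\hbar Q+\int c\,a$.
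2. There is a diffeomorphism-equivariant operator $U=1+\sum_{m\ge1}\epsilon^mU_m$ of ghost number zero on $\mathcal N[[\epsilon]]$ with
$$\Omega_\epsilon U=U\Omega_0.$$

In particular, the *large-volume complex* $(\mathcal N[[\epsilon]],\Omega_\epsilon)$ has cohomology $H^\bullet(\mathcal N,\Omega_0)[[\epsilon]]$.

**Theorem C (the physical states).** Let $d\ge3$ and $\Lambda\ne0$. There is an open dense set $\mathcal M^*\subset\mathcal M$, invariant under diffeomorphisms and Weyl rescalings, with the following properties.

1. There is an algebra $\mathcal Z\subset\mathcal N$ of diffeomorphism- and Weyl-invariant functionals that separates the conformal geometries in $\mathcal M^*$. At each $g\in\mathcal M^*$, the common kernel of their differentials is exactly $\{L_Xg+2\omega g\}$.
2. There is a local functional $\Gamma$ on $\mathcal M^*$, zero for odd $d$, such that $e^{-i\Gamma/\hbar}Z$ extends to an $\Omega_0$-closed element of $\mathcal N$ for every $Z\in\mathcal Z$. Thus $U(e^{-i\Gamma/\hbar}Z)$ is a physical state defined on all of $\mathcal M$.
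3. A cocycle of the large-volume complex that has positive ghost number and is defined near $g\in\mathcal M^*$ is exact near $g$.

In 3+1 dimensions the solution is explicit.

**Corollary.** Let $d=3$ and $\Lambda=3/\ell^2$. Consider series

$$\Psi=\exp\Big(\frac i\hbar\int\sqrt g\,\Big(\ell R-\frac4\ell\Big)\Big)\sum_{m\ge0}\Psi_m(g),\qquad \Psi_m\in\mathcal N,\quad\Psi_m(\lambda^2g)=\lambda^{-m}\Psi_m(g).$$

Then $\hat H(N)\Psi=\hat D(X)\Psi=0$ for all $N,X$ if and only if two conditions hold. First, $\Psi_0$ is invariant under Weyl rescalings and $\mathrm{Diff}_0(\Sigma)$. Second, with $\Psi_m=0$ for $m<0$,

$$m\Psi_m=\frac{i\ell^3}{\hbar}\Psi_{m-1}\int\sqrt g\,\big(|\mathrm{Ric}|^2-\tfrac38R^2\big)-2\ell^2\int\big(R_{\mu\nu}-\tfrac14Rg_{\mu\nu}\big)\frac{\delta\Psi_{m-2}}{\delta g_{\mu\nu}}-i\hbar\ell\,\mathbf\Delta\Psi_{m-3}.\tag{3}$$

Here $\mathbf\Delta$ is the point-split operator $\int\mathcal G(\delta/\delta g,\delta/\delta g)$.

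Classically, for $\Lambda>0$, solutions near a smooth future conformal boundary are parametrised by a conformal geometry and a transverse traceless tensor [15]. These data form the cotangent bundle of the space of conformal geometries. Theorems B and C say that the quantum BFV complex resolves the normal functions on the generic part of its base. This is the sense in which quantisation commutes with reduction. Both local degrees of freedom of the gravitational field survive.

**Theorem D (triads and metrics).** Let $d=2$ and $\Lambda=0$. The triad operator of [1], defined by point splitting on Gauss-invariant normal functionals, gives a complex isomorphic to the Wheeler–DeWitt complex $(\mathcal N,\Omega)$.

The precise setting for Theorem D is in Section 6. To my knowledge, the extension of [9] to $\mathcal N$, the uniqueness statement, and Theorems B–D are new.

**What is not proved.** As in [1], the state spaces are vector spaces, and no inner product is constructed. The solutions are formal series in the inverse scale, and I do not claim convergence. Functionals whose kernels blow up near the diagonal, such as the Fock vacuum, lie outside $\mathcal N$, so nothing follows about perturbative renormalisability. Nonzero physical states are constructed only for $d\ge3$ and $\Lambda\ne0$.

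## 2. Point splitting

Let $E=E_0\oplus E_1$ be a $\mathbb Z/2$-graded real vector bundle on $\Sigma$, and let $O\subset E_0$ be open. The fields are $\phi=(q,\theta)$, with $q\in\Gamma(O)$ and $\theta$ odd.

A *functional* is a polynomial in $\theta$ depending smoothly on $q$. That is, it is a finite sum of smooth maps $\Gamma(O)\times\Gamma(E_1)^s\to\mathbb C$, alternating and multilinear in the last $s$ arguments. For a homogeneous section $v$ of $E$, let $\partial_v$ be the left derivative. Put

$$\Psi^{(n)}_q(v_1,\dots,v_n)=(\partial_{v_1}\cdots\partial_{v_n}\Psi)(q,0).$$

The momenta satisfy $\{p_A(x),\phi^B(y)\}=-\delta_A^B\delta(x,y)$. All brackets are graded.

Let $\mathfrak L_k$ be the space of integrals of complex densities that depend smoothly on $x$ and a finite jet of $q$, polynomially on finite jets of $\theta$ and $p$, and have degree $k$ in $p$. Then $\{\mathfrak L_k,\mathfrak L_l\}\subset\mathfrak L_{k+l-1}$. Let $\mathfrak L=\bigoplus_k\mathfrak L_k$, and let $\mathcal P$ be the algebra generated by $\mathfrak L_0$.

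**Definition 1.** A functional $\Psi$ is *normal* if for each $n$, locally in $q$, there is an $r$ such that

$$\Psi^{(n)}_q(v_1,\dots,v_n)=\sum_{\mathsf P}\int_{\Sigma^{\mathsf P}}\Big\langle K_{\mathsf P}\big(q;(x_B)_{B\in\mathsf P}\big),\ \bigotimes_{B\in\mathsf P}\bigotimes_{j\in B}j^rv_j(x_B)\Big\rangle.\tag{4}$$

The sum is over partitions $\mathsf P$ of $\{1,\dots,n\}$, and the kernels $K_{\mathsf P}$ are jointly smooth in $q$ and $x$.

The name, and the splitting of a second derivative into regular and contact parts, go back to Volterra and Lévy [16]. By the Leibniz and chain rules, $\mathcal N$ is an algebra containing $\mathcal P$. It is closed under smooth functions of finitely many $\theta$-independent elements. Everything in this section is local in $q$, so it applies on open subsets of $\Gamma(O)$.

**Lemma 2.** For $\Psi\in\mathcal N$ there is a unique functional-valued kernel $\Psi^{[k]}(x_1,\dots,x_k)$, smooth on all of $\Sigma^k$, such that

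$$\partial_{v_1}\cdots\partial_{v_k}\Psi=\int_{\Sigma^k}\big\langle v_1(x_1)\otimes\dots\otimes v_k(x_k),\Psi^{[k]}\big\rangle$$

whenever the $v_j$ have pairwise disjoint supports. It is graded symmetric.

*Proof.* Since $d\ge1$, tuples of distinct points are dense in $\Sigma^k$. This gives uniqueness and symmetry.

For existence, apply (4) to $\Psi_q^{(s+k)}(w_1,\dots,w_s,v_1,\dots,v_k)$, with arbitrary $w$'s. Only partitions that put the $v_j$ in different blocks contribute. Call the variables of those blocks $x_1,\dots,x_k$. Integrate by parts to remove all derivatives from the $v_j$, and integrate over the other variables.

The result is a kernel smooth in $(q,x_1,\dots,x_k)$. In it, the jet of each $w$ is evaluated at one of the $x_j$ or at an integration variable. By uniqueness, differentiating this kernel in $q$ gives the kernel with one more $w$. So these kernels are the derivatives $(\Psi^{[k]})^{(s)}_q(w_1,\dots,w_s)$ of a single functional-valued kernel. ∎

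For $F=\int F^{A_1\alpha_1\dots A_k\alpha_k}\,\partial_{\alpha_1}p_{A_1}\cdots\partial_{\alpha_k}p_{A_k}$, define

$$\hat F\Psi=(-i\hbar)^k\int F^{A_1\alpha_1\dots A_k\alpha_k}(x)\;\partial^{x_1}_{\alpha_1}\cdots\partial^{x_k}_{\alpha_k}\Psi^{[k]}_{A_1\dots A_k}\Big|_{x_1=\dots=x_k=x}.\tag{5}$$

This pairs the distribution $\frac1{k!}\delta^kF/\delta p^k$ with a smooth kernel. It therefore does not depend on how $F$ is written, and it is covariant under diffeomorphisms. For $k=0$ it is multiplication, and for $k=1$ it is $-i\hbar$ times a vector field. On functionals with smooth derivative kernels it is the ordinary Schrödinger operator.

**Lemma 3.** Each $\hat F$ preserves $\mathcal N$. If a noncommutative polynomial $T$ in such operators vanishes on $\mathcal P$, then it vanishes on $\mathcal N$.

*Proof.* Differentiate (5) in directions $w_1,\dots,w_s$, using the description of $(\Psi^{[k]})^{(s)}_q$ above. The $w$'s that hit the coefficient of $F$, or sit at some $x_j$, form one block at $x$. The others keep their blocks. The result has the form (4).

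This computation produces kernels for $(\hat F\Psi)^{(s)}_q$ from *any* choice of kernels for the $\Psi^{(n)}_q$ with $n\le k+s$, at the same $q$. It uses only differentiation, restriction to diagonals, multiplication by fixed smooth sections, and integration. Hence $(T\Psi)^{(s)}_q(w_1,\dots,w_s)$ is a $C^\infty$-continuous linear function of finitely many kernels $K_{\mathsf P}(q;\cdot)$.

Fix $q$ and put $u=\phi-(q,0)$. Approximate each kernel in $C^\infty$ by finite sums of products $\bigotimes_BK_B$, with each factor of definite parity in each argument. Up to a constant, the graded symmetrisation of such a product is the $n$th derivative at $q$ of

$$\prod_B\int\langle K_B,(j^ru)^{\otimes B}\rangle\in\mathcal P.$$

All other derivatives of this polynomial vanish at $q$. So the symmetrised kernels of $\Psi$, up to any finite order, are limits of kernels of elements of $\mathcal P$. By continuity, $(T\Psi)^{(s)}_q=0$. ∎

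**Proof of Theorem A(1).** Let $L\in\mathfrak L_0$. Then $\partial_v\partial_wL=0$ when $v$ and $w$ have disjoint supports. Writing $p_j=p_{A_j}(x_j)$, we get at distinct points

$$\hat p_1\cdots\hat p_k(L\Psi)=\pm L\,\hat p_1\cdots\hat p_k\Psi+i\hbar\sum_j\pm\{p_j,L\}\prod_{l\ne j}\hat p_l\,\Psi.$$

The signs in the sum are the Koszul signs of the Leibniz expansion of $\{p_1\cdots p_k,L\}$. Both sides extend smoothly to the diagonal, so

$$[\hat F,L]=i\hbar\widehat{\{F,L\}}.\tag{6}$$

For $F\in\mathfrak L_k$ and $G\in\mathfrak L_l$, put $T(F,G)=[\hat F,\hat G]-i\hbar\widehat{\{F,G\}}$. We show that $T(F,G)=0$ by induction on $k+l$. If $k=0$ or $l=0$, this is (6). Otherwise (6), the Jacobi identity and the induction hypothesis give

$$[L,T(F,G)]=i\hbar\big(T(\{L,F\},G)\pm T(F,\{L,G\})\big)=0.$$

Also $T(F,G)1=0$, because $F$, $G$ and $\{F,G\}$ have positive momentum degree. Thus $T(F,G)$ vanishes on $\mathcal P$, and on $\mathcal N$ by Lemma 3. ∎

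We need two transformation rules.

**Lemma 4.**

1. Let $W(q)$ be local, and put $F^W(\phi,p)=F(\phi,p+\delta W/\delta\phi)$. Then $e^{-iW/\hbar}\hat Fe^{iW/\hbar}=\widehat{F^W}$.
2. Let $P(q,\theta)=(P_0(q),P_1(q)\theta)$ be a smooth pointwise map to another space of fields. If $F(\phi,dP^*p')=F'(P\phi,p')$, then $\hat FP^*=P^*\hat F'$.

*Proof.* Multiplication by $e^{iW/\hbar}$ and pullback by $P$ preserve the form (4). Higher derivatives of $W$ and $P$ vanish on disjointly supported sections. So at distinct points, conjugation replaces each $\hat p$ by $\hat p+\delta W/\delta\phi$, and $(P^*\psi)^{[k]}=(dP^*)^{\otimes k}P^*\psi^{[k]}$. Now apply (5). ∎

**Proof of Theorem A(3).** We check the classical equation $\{S,S\}=0$ in our conventions. Put $\beta(X)=\int X^\mu\beta_\mu$. Then $\mathcal D(X)=-\{\beta(X),S\}$ generates the Lie derivative on all fields, so it commutes with $S$. Hence $\{S,S\}$ is independent of $\xi$, and we may evaluate it at $\xi=0$.

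The bracket of $H(c)$ with the last term of (2) vanishes, because it contains $c(x)^2$. By (1), what remains is

$$\{H(c),H(c)\}-2\mathcal D(c\nabla c)\big|_{\xi=0}=2D(c\nabla c)-2D(c\nabla c)-2\int c\,g^{\mu\nu}\partial_\mu c\,\partial_\nu c\;b=0.$$

Part (1) now gives $\Omega^2=0$ and the quantum version of (1). The right side of the last relation in (1) is linear in $\pi$, so (5) places its structure function on the left. ∎

On ghost-free functionals, $\Omega\Psi=\hat H(c)\Psi+\hat D(\xi)\Psi$. There are no states of negative ghost number. So the degree-zero cohomology is the joint kernel of the constraints.

## 3. The ordering is unique

**Proof of Theorem A(2).** Induct on the momentum degree $k\ge2$. For $F\in\mathfrak L_k$, the induction hypothesis gives $[\tilde F,L]=[\hat F,L]$ on $\mathcal P$ for all $L\in\mathfrak L_0$. It therefore suffices to show that $z(F)=\tilde F1$ vanishes. For $X\in\mathfrak L_1$, the commutator rule gives

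$$\hat Xz(F)=i\hbar\,z(\{X,F\}).\tag{7}$$

Fix $q$. Put $u=\phi-(q,0)$ and $X_f=\int f\,u^Ap_A$ for $f\in C^\infty(\Sigma)$.

*Claim.* Every $F\in\mathfrak L_k$ is a finite sum of brackets $\{F',X_f\}$ with $F'\in\mathfrak L_k$.

The vector field $\hat X_f$ vanishes at $(q,0)$. So the claim and (7) give $z(F)(q,0)=0$ for all $F$ and $q$. Applying (7) repeatedly to constant odd vector fields shows that all $\theta$-coefficients vanish too.

It remains to prove the claim. The operation $\{\cdot,X_f\}$ is the derivation $u\mapsto fu$, $p\mapsto-fp$. Expand the density of $F$ in the jets of $u$ as $F_0+\dots+F_k+F_{>k}$.

For $f=1$ the derivation multiplies $F_j$ by $j-k$. It sends $\int_0^1t^{-k-1}F_{>k}(tu,p)\,dt$ to $F_{>k}$; convexity makes this integral defined. This handles every term except $F_k$.

By a partition of unity, assume that $F_k$ is supported in a trivialising chart. Take $f=x^1$ near its support. Write $u_\alpha=\partial_\alpha u$ and $p_\alpha=\partial_\alpha p$. On densities of bidegree $(k,k)$ the terms containing $x^1$ cancel, and the derivation acts as

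$$\mathsf N:\quad u_\alpha\mapsto\alpha_1u_{\alpha-e_1},\qquad p_\alpha\mapsto-\alpha_1p_{\alpha-e_1}.$$

This operator is locally nilpotent. Let $\mathsf T$ be the derivation $u_\alpha\mapsto u_{\alpha+e_1}$, $p_\alpha\mapsto0$. Then $[\mathsf N,\mathsf T]=k$ in this bidegree, and a telescoping sum gives

$$F_k=\mathsf N\sum_{j\ge0}\frac{(-1)^j\,\mathsf T^{j+1}\mathsf N^jF_k}{k^{j+1}(j+1)!}.$$

This proves the claim. ∎

## 4. Solving the constraints

We put the classical charge in normal form, using canonical transformations generated by local functionals. Theorem A quantises these transformations without correction terms.

Say that $F\in\mathfrak L$ has *weight* $w$ if it is multiplied by $\lambda^w$ under $(g,\pi)\mapsto(\lambda^2g,\lambda^{-2}\pi)$. Weights add under Poisson brackets. For such an $F$,

$$\Big\{F,\int2\operatorname{tr}\pi\Big\}=wF,\qquad \hat F\psi^\epsilon=\epsilon^{-w}(\hat F\psi)^\epsilon.\tag{8}$$

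Put

$$S_{\rm conf}=D(\xi)+\int\big(2c\operatorname{tr}\pi+\xi^\mu\partial_\mu\xi^\nu\beta_\nu+\xi^\mu\partial_\mu c\;b\big).$$

It has weight zero and quantises to $-i\hbar Q$. It satisfies the master equation because $Q^2=0$. Let $\mathsf b=\int b$.

**Lemma 5.** Suppose $S'=S_{\rm conf}+\int c\,a(g)$ has weight zero and $\{S',S'\}=0$. Let $F$ have weight $w\ne0$, with $\{S',F\}=0$. Then $F=\{S',G\}$, where

$$G=\{\mathsf b,\Theta^{-1}F\},\qquad\Theta=w-\Big\{\int a,\ \cdot\ \Big\}.$$

*Proof.* We have $\{\mathsf b,S'\}=-\int(2\operatorname{tr}\pi+a)$. By (8) and the Jacobi identity, in weight $w$,

$$\{\mathsf b,\{S',\cdot\}\}+\{S',\{\mathsf b,\cdot\}\}=\Theta.$$

In particular, $\Theta$ commutes with $\{S',\cdot\}$. It is invertible because $\{\int a,\cdot\}$ lowers the momentum degree. Apply the identity to $\Theta^{-1}F$. ∎

**Proof of Theorem B.**

*Step 1: positive weights.* This step is the Hamilton–Jacobi recursion of [13]. Take

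$$W=-\frac{2(d-1)}\ell\operatorname{Vol}(g)+W',$$

where $W'$ is a finite sum of invariant local functionals of $g$, of weights $d-2,d-4,\dots$. The volume term shifts $\pi^{\mu\nu}$ by $-\frac{d-1}\ell\sqrt g\,g^{\mu\nu}$. This cancels the cosmological term and produces $\frac2\ell\operatorname{tr}\pi$. With the ghosts rescaled and $\delta W'=\delta W'/\delta g$,

$$S^W=S_{\rm conf}+Y+\int\Big(2\ell c\,\mathcal G(\delta W',\pi)+\ell c\,\mathcal G(\pi,\pi)+\ell^2c\,\nabla^\mu c\,\beta_\mu\Big),\tag{9}$$

where

$$Y=\int c\,\Big(2\operatorname{tr}\delta W'+\ell\,\mathcal G(\delta W',\delta W')-\ell\sqrt gR\Big).$$

Every term of the integral in (9) has negative weight. The weights of $Y$ lie in $\{d-2,d-4,\dots\}$.

Start with $W'=0$. Suppose the top weight $w$ of $Y$ is positive, and call that component $Y_w$. Since $\{Y,Y\}=0$, the weight-$w$ part of $\{S^W,S^W\}=0$ says $\{S_{\rm conf},Y_w\}=0$.

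Lemma 5 with $a=0$ gives $Y_w=\{S_{\rm conf},G\}$. Here $G=\{\mathsf b,Y_w\}/w$ is an invariant local functional of $g$ alone, of weight $w$. Replacing $W'$ by $W'+G$ changes $Y$ by $\{G,S_{\rm conf}\}=-Y_w$, plus terms of weight at most $w-2$.

After finitely many steps no positive weight remains, and

$$S^W=S_\infty+\sum_{m\ge1}S_{-m},\qquad S_\infty=S_{\rm conf}+\int c\,a.$$

The sum is finite, $S_{-m}$ has weight $-m$, and $\int c\,a=Y_0$. For odd $d$ all weights of $Y$ are odd, so $a=0$. Lemma 4(1) and (8) now prove part (1), with

$$\Omega_\epsilon=\hat S_\epsilon,\qquad S_\epsilon=S_\infty+\sum_m\epsilon^mS_{-m}.$$

*Step 2: negative weights.* Separating weights in the master equation gives $\{S_\epsilon,S_\epsilon\}=0$, and in particular $\{S_\infty,S_\infty\}=0$.

Suppose canonical transformations have brought $S_\epsilon$ to the form $S_\infty+\epsilon^mF+O(\epsilon^{m+1})$. Suppose also that the coefficient of each $\epsilon^j$ is local, diffeomorphism-invariant, and of weight $-j$. The master equation gives $\{S_\infty,F\}=0$.

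By Lemma 5, $F=\{S_\infty,G_m\}$, where $G_m$ is local and invariant, of weight $-m$ and ghost number zero. The transformation $\exp(\epsilon^m\{G_m,\cdot\})$ removes $F$ and preserves the stated properties. The infinite composition converges $\epsilon$-adically and takes $S_\epsilon$ to $S_\infty$.

This is a Poincaré–Dulac argument. For holographic renormalisation viewed as a canonical transformation, see [14].

*Step 3: quantisation.* Define

$$U=e^{i\epsilon\hat G_1/\hbar}\,e^{i\epsilon^2\hat G_2/\hbar}\,e^{i\epsilon^3\hat G_3/\hbar}\cdots.$$

Each coefficient $U_m$ is a finite polynomial in the $\hat G_j$. So it acts on $\mathcal N$, is local in $g$, and lowers the scaling degree by $m$. By Theorem A(1), conjugation $\hat F\mapsto e^{-i\epsilon^m\hat G_m/\hbar}\hat Fe^{i\epsilon^m\hat G_m/\hbar}$ is exactly the quantisation of $\exp(\epsilon^m\{G_m,\cdot\})$. Therefore $U^{-1}\Omega_\epsilon U=\hat S_\infty=\Omega_0$. ∎

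The same conjugation identifies the quantised local observables of the two theories, that is, the elements of $\mathfrak L[[\epsilon]]$ commuting with $S_\epsilon$ and with $S_\infty$.

**Proof of the Corollary.** For $d=3$, Step 1 gives $W'=\ell\int\sqrt gR$. The series $\Psi$ solves the constraints exactly when $\sum\epsilon^m\Psi_m$ is $\Omega_\epsilon$-closed.

Write $U^{-1}\sum\epsilon^m\Psi_m=\sum\epsilon^mZ_m$. Then $Z_0=\Psi_0$, and $Z_m$ has scaling degree $-m$. Closedness means $QZ_m=0$ for all $m$. A $Q$-closed functional of $g$ is scale-invariant, so this forces $Z_m=0$ for $m>0$. The solutions are therefore exactly the series $U\Psi_0$ with $Q\Psi_0=0$.

Finally, $\delta W'=-\ell\sqrt g\,(R^{\mu\nu}-\frac12Rg^{\mu\nu})$ gives

$$\mathcal G(\delta W',\pi)=-\ell\big(R_{\mu\nu}-\tfrac14Rg_{\mu\nu}\big)\pi^{\mu\nu},\qquad\mathcal G(\delta W',\delta W')=\ell^2\sqrt g\,\big(|\mathrm{Ric}|^2-\tfrac38R^2\big).$$

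By (9), the constraint with $N=1$ is (3). It determines all $\Psi_m$ from $\Psi_0$. ∎

## 5. The physical states

Let $d\ge3$. We use curvature invariants as intrinsic coordinates, an idea of Bergmann and Komar developed by Khavkine [17].

Let $C$ be the Cotton tensor if $d=3$, and the Weyl tensor if $d\geq4$. Its differential order is $\kappa=3$ or $\kappa=2$ respectively, and $|C|_{e^{2\sigma}g}=e^{-\kappa\sigma}|C|_g$. On the open set $\mathcal M^\circ$ of metrics with nowhere vanishing $C$, the metric

$$\bar g=|C|^{2/\kappa}g$$

is Weyl-invariant. Write $g=e^{2\sigma_g}\bar g$. Using the scalar curvature and Laplacian of $\bar g$, define

$$I_g=(I_0,\dots,I_{2d}):\Sigma\to\mathbb R^{2d+1},\qquad I_j=\bar\Delta^j\bar R.$$

Let $\mathcal M^*\subset\mathcal M^\circ$ be the set on which $I_g$ is an embedding. It is open and invariant. A metric in $\mathcal M^*$ has no nonzero conformal Killing field, since such a field annihilates $I_g$.

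**Lemma 6.** The set $\mathcal M^*$ is dense in $\mathcal M$.

*Proof.* We use the jet and multijet transversality theorems [18, II.4] in the following form. The jets of a generic section avoid a given submanifold of the jet bundle of codimension greater than $d$. Its pairs of jets at distinct points avoid a given submanifold of codimension greater than $2d$.

Work in normal coordinates $y$ at a point $x$. Let $\mathsf C$ be the linearisation of $C$ at the flat metric. It has constant coefficients and is homogeneous of order $\kappa$. We have $C(x)=\mathsf Ch_0$, where $h_0$ is the degree-$\kappa$ Taylor term of $g$.

On polynomials of degree $\kappa$, the map $\mathsf C$ is nonzero and $O(d)$-equivariant. Its target, the space of algebraic Cotton or Weyl tensors, is irreducible, so it is onto. The target has dimension $5$ if $d=3$, and $d(d+1)(d+2)(d-3)/12$ otherwise. This exceeds $d$, so a generic metric lies in $\mathcal M^\circ$.

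Now let $C(x)\ne0$. The scalar-valued operator

$$h\mapsto\frac{\langle C(x),\mathsf Ch\rangle}{\kappa|C(x)|^2}$$

is nonzero on $h_0$. It is homogeneous with constant coefficients, so it maps homogeneous polynomials of degree $n+\kappa$ onto those of degree $n$. Thus, for every homogeneous polynomial $\omega$ of degree $n$, some variation of $g$ gives

$$\delta\bar g=2\omega\bar g+O(|y|^{n+1}).$$

Order the quantities $I_0,dI_0,I_1,dI_1,\dots$ at $x$. They depend on the jets of $\bar g$ of orders $2,3,4,5,\dots$. Let $\Delta_0$ be the flat Laplacian. For $n=2j+2$, the variation changes $I_j$ by a nonzero multiple of $\Delta_0^{j+1}\omega$. For $n=2j+3$, it changes $dI_j$ by a nonzero multiple of $d\Delta_0^{j+1}\omega$. These changes are arbitrary, and the earlier quantities are unchanged.

Hence the $1$-jet of $I_g$ is a submersive function of a finite jet of $g$. The condition $\operatorname{rank}dI_g<d$ is a finite union of submanifolds of codimension at least $d+2$. The condition $I_g(x)=I_g(x')$ has codimension $2d+1$. A generic metric avoids both. ∎

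**Proof of Theorem C(1).** Let $J_g=\big(I_j,\ \bar g^{-1}(dI_j,dI_l)\big)_{j,l}$, a map from $\Sigma$ to a Euclidean space. For smooth $f$ put

$$Z_f(g)=\int f(J_g)\,d\mathrm{vol}_{\bar g}.$$

This is an invariant local functional on $\mathcal M^\circ$.

*Separation of points.* Suppose $g,g'\in\mathcal M^*$ give the same value to every $Z_f$. Then the two pushforward measures agree, and so do their supports $J_g(\Sigma)$ and $J_{g'}(\Sigma)$. Both maps are embeddings, so $\varphi=J_{g'}^{-1}\circ J_g$ is a diffeomorphism. The cometrics of $\bar g$ and $\varphi^*\bar g'$ agree on the covectors $dI_j$, which span $T^*\Sigma$. Hence $\bar g=\varphi^*\bar g'$.

*Separation of directions.* Suppose a variation $h$ annihilates every $Z_f$ at $g\in\mathcal M^*$. Take $f$ vanishing on $J_g(\Sigma)$, with arbitrary conormal derivative. This shows that $\delta_hJ$ is tangent to $J_g(\Sigma)$, so $\delta_hJ=dJ_g(X)$ for a vector field $X$. The variation $h-L_Xg$ then fixes $J$. It therefore fixes $\bar g$, and so it is a multiple $2\omega g$.

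*Extension to $\mathcal M$.* Put $v(g)=\operatorname{Vol}(\bar g)$ and $e(g)=\int\bar R^{2d}\,d\mathrm{vol}_{\bar g}$. We claim that for $\delta,M>0$ the set

$$\{g\in\mathcal M^\circ:\ v(g)\ge\delta,\ e(g)\le M\}$$

is closed in $\mathcal M$.

Let $g_n\to g$ with $g_n$ in this set, and put $u_n=|C(g_n)|^{(d-2)/(2\kappa)}$. The $u_n$ converge uniformly to $u=|C(g)|^{(d-2)/(2\kappa)}$. The bound on $v$ shows that $u\not\equiv0$. Since $\bar g_n=u_n^{4/(d-2)}g_n$,

$$-\tfrac{4(d-1)}{d-2}\Delta_{g_n}u_n+\big(R_n-\bar R_nu_n^{4/(d-2)}\big)u_n=0.$$

The potentials are bounded in $L^{2d}$, because

$$\int\bar R_n^{2d}\,u_n^{8d/(d-2)}\,d\mathrm{vol}_{g_n}\le(\sup u_n)^{6d/(d-2)}M.$$

Harnack's inequality [19] applies to positive solutions of uniformly elliptic divergence-form equations with potential bounded in $L^s$, $s>d/2$. Its constant depends only on these bounds and the domain. Since $\Sigma$ is closed and connected, it gives $\sup u_n\le\mathrm{const}\cdot\inf u_n$ uniformly in $n$. Hence $u>0$, which proves the claim.

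For $\zeta\in C_c^\infty((0,\infty)\times\mathbb R)$, the functional $\zeta(v,e)Z_f$ is therefore supported in a closed subset of $\mathcal M$ contained in $\mathcal M^\circ$. Its extension by zero is normal. Let $\mathcal Z$ be the algebra generated by these extensions. Choosing $\zeta=1$ near the relevant values preserves both separation properties. ∎

**Proof of Theorem C(2).** The momentum-free part of $\{S_\infty,S_\infty\}=0$ says $Q\int c\,a=0$. In particular, the one-form $\omega\mapsto\int\omega\,a(g)$ is closed on each conformal class. Its primitive based at $\bar g$ is the Wess–Zumino functional

$$\Gamma(g)=\int_0^1dt\int\sigma_g\,a(e^{2t\sigma_g}\bar g).$$

It is local and diffeomorphism-invariant on $\mathcal M^\circ$, so $Q\Gamma=\int c\,a$. Thus, on $\mathcal M^\circ$,

$$\Omega_0\,e^{-i\Gamma/\hbar}=e^{-i\Gamma/\hbar}(-i\hbar Q).\tag{10}$$

For $Z\in\mathcal Z$ we have $QZ=0$. The product $e^{-i\Gamma/\hbar}Z$ extends by zero, by the support property just proved. ∎

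**Proof of Theorem C(3).** By Theorem B and (10), it suffices to prove a Poincaré lemma for $Q$ on normal functionals near $g_0\in\mathcal M^*$. The smaller neighbourhood will depend only on the original one, so the lemma applies to all coefficients of a series at once.

Choose a smooth map $\rho$ from a tubular neighbourhood of $I_{g_0}(\Sigma)$ to $\Sigma$, with $\rho\circ I_{g_0}=\mathrm{id}$. For $g$ near $g_0$ and $t\in[0,1]$ define

$$\chi_t=\rho\circ\big(tI_{g_0}+(1-t)I_g\big),\qquad\nu_t=(1-t)(\sigma_{g_0}\circ\chi_0-\sigma_g),\qquad g'=(\chi_t)_*(e^{2\nu_t}g).$$

The $\chi_t$ are diffeomorphisms. If $g=g_0$ then $g'=g_0$ for all $t$, so $g'$ stays in any prescribed neighbourhood when $g$ is close enough to $g_0$. At $t=1$ we have $g'=g$. At $t=0$ we have $g'=e^{2\sigma_{g_0}}(\chi_0)_*\bar g$, which is annihilated by $Q$.

Let $\mathbf Q=Q+dt\,\partial_t$, and put

$$\xi'=(\chi_t)_*\big(\xi-(d\chi_t)^{-1}\mathbf Q\chi_t\big),\qquad c'=(\chi_t)_*\big(c+\mathbf Q\nu_t-\xi^\mu\partial_\mu\nu_t\big).$$

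Differentiation gives $\mathbf Qg'=L_{\xi'}g'+2c'g'$. Apply $\mathbf Q$ again. Since $g'$ has no conformal Killing fields, we obtain $\mathbf Q\xi'=\xi'^\mu\partial_\mu\xi'$ and $\mathbf Qc'=\xi'^\mu\partial_\mu c'$.

So the substitution $(g,\xi,c)\mapsto(g',\xi',c')$ intertwines $Q$ and $\mathbf Q$. Restricted to $t=1$ it is the identity. Restricted to $t=0$ it sends both ghosts to zero, because $Qg'=0$ there.

The substitution also preserves normality. Each new field has the form $(\chi_t)_*T$, where $T(x)$ and $\chi_t(x)$ depend on finite jets of the old fields at $x$. The identity

$$\partial_v\big((\chi_t)_*T\big)=(\chi_t)_*\big(\partial_vT-L_{(d\chi_t)^{-1}\partial_v\chi_t}T\big)$$

shows that all its derivatives are pushforwards of multidifferential expressions. Apply the chain rule and change variables by $\chi_t$ in each block. This gives (4), with kernels smooth in $(g,t)$.

Now let $\alpha$ be $Q$-closed of positive ghost number, and write its image as $\alpha_t+dt\,\eta_t$. Then $\partial_t\alpha_t=Q\eta_t$, with $\alpha_1=\alpha$ and $\alpha_0=0$. Hence $\alpha=Q\int_0^1\eta_t\,dt$, and this primitive is normal. ∎

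## 6. Triads and metrics in 2+1 dimensions

Let $d=2$ and $\Lambda=0$, with $\Sigma$ oriented. Let $\mathcal V$ be an oriented, time-oriented bundle of signature $(+,+,-)$. Define its cross product by $\langle u\times v,w\rangle=\det(u,v,w)$.

Consider triads $B\in\Omega^1(\Sigma,\mathcal V)$ for which $g_{\mu\nu}=\langle B_\mu,B_\nu\rangle$ is Riemannian and $(B_1,B_2,n)$ is positively oriented, where $n$ is the future unit normal. Fix a connected component of this space.

Fix a metric connection $A_0$ and write $A=A_0+\alpha\times$. The momentum of $B_\mu$ is $p^\mu=2\varepsilon^{\mu\nu}\alpha_\nu$. The ghost $\tau$ is an odd section of $\mathcal V$, with momentum $B^\dagger$.

Up to normalisation, the residual charge of [1] is

$$S_{BF}=-2\int\langle\tau,F_A\rangle.$$

Its quantisation is to act on the states annihilated by the Gauss constraint $d_AB+[\tau,B^\dagger]$. That constraint is affine in the momenta, and its linear part generates Lorentz rotations of $(B,\tau)$. We omit the auxiliary pair $(\chi,A^\dagger)$, which [1] removes by the constraint $A^\dagger=0$.

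Define $P(B,\tau)=(g,c,\xi)$ by $\tau=cn+\xi^\mu B_\mu$. Let $\nabla=A_0+\gamma\times$ be the Levi-Civita connection on $B(T\Sigma)$, extended by $\nabla n=0$. Put

$$W_B=2\int\varepsilon^{\mu\nu}\langle B_\mu,\gamma_\nu\rangle.$$

The isomorphism in Theorem D is $\psi\mapsto e^{iW_B/\hbar}P^*\psi$. The classical identity underlying it is the reduction theorem of [1], which we rederive in our conventions.

**Proof of Theorem D.**

*The phase.* Varying $\nabla n=0$ gives $\delta\gamma_\nu\times n=-\nabla_\nu\delta n$. Hence, up to sign,

$$\int\varepsilon^{\mu\nu}\langle B_\mu,\delta\gamma_\nu\rangle=\int\varepsilon^{\mu\nu}\langle n\times B_\mu,\nabla_\nu\delta n\rangle.$$

This vanishes on integrating by parts, since $\nabla n=0$ and $d_\nabla B=0$. So $\delta W_B/\delta B_\mu=2\varepsilon^{\mu\nu}\gamma_\nu$. By Lemma 4(1), conjugation by the phase replaces $A$ with $\nabla+\alpha\times$.

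*The Gauss law.* After this shift the Gauss constraint is linear in the momenta, because $d_\nabla B=0$. Its solutions are the functionals invariant under the identity component of the Lorentz gauge group. That component acts simply transitively on the fibres of $P$.

The map $P$ has a pointwise section, given by $g\mapsto B_*\circ\sqrt{g_*^{-1}g}$ for a fixed triad $B_*$ with metric $g_*$. So the normal solutions are exactly the $P^*\psi$ with $\psi\in\mathcal N$.

*The differential.* Vary $\delta B_\mu=m_\mu{}^\nu B_\nu+k_\mu n$ at fixed $\tau$. Then $\delta n=k^\mu B_\mu$, and

$$\delta g_{\mu\nu}=m_{\mu\nu}+m_{\nu\mu},\qquad\delta c=-k_\mu\xi^\mu,\qquad\delta\xi^\nu=-m_\mu{}^\nu\xi^\mu-k^\nu c.$$

Thus $dP^*$ gives

$$p^\mu=M^{\mu\nu}B_\nu+v^\mu n,\qquad M^{\mu\nu}=2\pi^{\mu\nu}-\xi^\mu\beta^\nu,\qquad v^\mu=\xi^\mu b+c\beta^\mu.$$

The curvature of $\nabla+\alpha\times$ is $-\frac12\sqrt gR\,n+\frac12\nabla_\mu p^\mu+\frac14p^1\times p^2$. The shifted charge is therefore

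$$\int\Big(-c\sqrt gR+\langle\nabla_\mu\tau,p^\mu\rangle-\tfrac12\det(\tau,p^1,p^2)\Big).$$

The middle term equals $\nabla_\mu\xi_\nu\,M^{\mu\nu}-\partial_\mu c\;v^\mu$. Its integral is $D(\xi)$ plus the three ghost terms of (2).

In an orthonormal frame, the determinant is

$$c\det M+\xi^1(M^{12}v^2-M^{22}v^1)+\xi^2(M^{21}v^1-M^{11}v^2).$$

The terms linear in $\pi$ cancel. The terms free of $\pi$ sum to $(-2+1+1)\,c\,\xi^1\xi^2\beta^1\beta^2=0$. What remains is $4c\det\pi=-2c\,\mathcal G(\pi,\pi)$.

So the shifted charge, evaluated on $dP^*(\pi,b,\beta)$, is exactly $S$. Lemma 4 gives

$$\hat S_{BF}\big(e^{iW_B/\hbar}P^*\psi\big)=e^{iW_B/\hbar}P^*\Omega\psi .\qquad∎$$

## References

1. G. Canepa, M. Schiavina, *Double BFV quantisation of 3d gravity*, arXiv preprint (October 2024).
2. A. S. Cattaneo, M. Schiavina, *BV-BFV approach to general relativity: Einstein–Hilbert action*, J. Math. Phys. 57 (2016) 023515.
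3. B. S. DeWitt, *Quantum theory of gravity I*, Phys. Rev. 160 (1967) 1113.
4. N. C. Tsamis, R. P. Woodard, Phys. Rev. D 36 (1987) 3641; J. L. Friedman, I. Jack, Phys. Rev. D 37 (1988) 3495.
5. A. Błaut, J. Kowalski-Glikman, *Constraints and solutions of quantum gravity in metric representation*, arXiv:gr-qc/9710039.
6. M. Varadarajan, *Anomaly free quantum dynamics for Euclidean LQG*, arXiv:2205.10779.
7. T. Thiemann, *Exact quantisation of U(1)³ quantum gravity via exponentiation of the hypersurface deformation algebroid*, arXiv:2207.08302.
8. *Non-perturbative, background independent canonical quantum gravity in Fock representations*, arXiv:2606.28788.
9. S. S. Shahverdiev, I. V. Tyutin, B. L. Voronov, *On local variational differential operators in field theory*, arXiv:hep-th/9904215.
10. L. Freidel, *Reconstructing AdS/CFT*, arXiv:0804.0632.
11. T. Chakraborty, J. Chakravarty, V. Godet, P. Paul, S. Raju, *The Hilbert space of de Sitter quantum gravity*, arXiv:2303.16315.
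12. G. Araujo-Regado, R. Khan, A. C. Wall, *Cauchy slice holography: a new AdS/CFT dictionary*, arXiv:2204.00591.
13. J. Parry, D. S. Salopek, J. M. Stewart, Phys. Rev. D 49 (1994) 2872; J. de Boer, E. Verlinde, H. Verlinde, JHEP 08 (2000) 003.
14. I. Papadimitriou, *Holographic renormalization as a canonical transformation*, arXiv:1007.4592.
15. H. Friedrich, *Existence and structure of past asymptotically simple solutions of Einstein's field equations with positive cosmological constant*, J. Geom. Phys. 3 (1986) 101.
16. P. Lévy, *Problèmes concrets d'analyse fonctionnelle*, Gauthier-Villars, 1951.
17. I. Khavkine, *Local and gauge invariant observables in gravity*, Class. Quantum Grav. 32 (2015) 185019.
18. M. Golubitsky, V. Guillemin, *Stable Mappings and Their Singularities*, Springer, 1973.
19. G. Stampacchia, *Le problème de Dirichlet pour les équations elliptiques du second ordre à coefficients discontinus*, Ann. Inst. Fourier 15 (1965) 189, §8.
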